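\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\large\bf Isomorphisms between quiver varieties of type A}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
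\end{center}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Kraft and Procesi showed that many singularities of nilpotent orbit closures in $\mathfrak{sl}_N$ coincide, and the description of these singularities as Nakajima quiver varieties reveals further coincidences. We prove that there are no others. We classify the smooth quiver varieties of finite type A up to isomorphism of algebraic varieties, and the singularities they resolve up to formal isomorphism.

We do the same for cyclic quivers when the level and the depth are at least $2$. In this case, two smooth quiver varieties are isomorphic exactly when the corresponding blocks of Ariki--Koike algebras are Scopes equivalent, up to a symmetry of the Dynkin diagram. Our isomorphisms are not assumed to respect a symplectic form or a torus action.
\end{quote}
}

\section{Introduction}

A classical theorem of Kraft and Procesi \cite{KP} says that the singularity of one nilpotent orbit closure in $\mathfrak{sl}_N$ along another does not change when we erase common first rows or columns from the two Young diagrams. The transverse slices to these singularities are quiver varieties of type A \cite{Maf05}, and also slices in the affine Grassmannian \cite{MV}. The quiver description explains the rule of Kraft and Procesi and gives more isomorphisms: a slice can split as a product, and the two diagrams can be replaced by their complements in a rectangle (see \cite{Li}).

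Our aim here is to answer the converse question: {\em when are two quiver varieties of type A isomorphic?}

Let $\la$ be a dominant weight of $\mathfrak{sl}_n$, or of $\widehat{\mathfrak{sl}}_e$ with $e\geq 2$, and let $P(\la)$ be the set of weights of the simple module of highest weight $\la$. A {\bf pair} is a choice of $(\la,\nu)$ with $\nu\in P(\la)$. It determines a smooth quiver variety $\fM(\la,\nu)$. If $\mu$ is the dominant weight in the Weyl group orbit of $\nu$, then $\fM(\la,\nu)$ is a resolution of an affine cone $\fM_0(\la,\mu)$. By the {\bf singularity} of this cone we mean its completed local ring at the vertex.

In finite type, we write $\la$ and $\nu$ as vectors in $\Z^n$ with the same sum, so that $\mu$ is the decreasing rearrangement of $\nu$. Cut $\la$ and $\mu$ after each index $i$ with $\la_1+\dots+\la_i=\mu_1+\dots+\mu_i$, and discard the pieces of length $1$. For each remaining piece, put its entries of $\mu$ back in the order in which they occur in $\nu$. We call the resulting pairs the {\bf factors} of $(\la,\nu)$, and call a pair {\bf irreducible} if it is its own unique factor. Writing $w_0$ for the permutation that reverses a vector, we have three operations on pairs:
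\begin{itemize}
\item {\bf translation}, which adds the same integer to all entries of $\la$ and $\nu$;
\item {\bf duality}, $(\la,\nu)\mapsto(-w_0\la,-w_0\nu)$;
\item {\bf reversal}, $(\la,\nu)\mapsto(\la,w_0\nu)$.
\end{itemize}

\begin{itheorem}\label{th:A}
Let $(\la,\nu)$ and $(\la',\nu')$ be pairs of finite type, possibly of different ranks, with dominant weights $\mu$ and $\mu'$.
\begin{enumerate}
\item The varieties $\fM(\la,\nu)$ and $\fM(\la',\nu')$ are isomorphic if and only if the two pairs have the same multiset of factors, up to translation, duality and reversal of each factor.
\item The singularities of $\fM_0(\la,\mu)$ and $\fM_0(\la',\mu')$ are isomorphic if and only if $(\la,\mu)$ and $(\la',\mu')$ have the same multiset of factors, up to translation and duality of each factor.
\end{enumerate}
\end{itheorem}

The ``if'' directions are known, and the content of the theorem is the converse. The closest earlier results that we know concern special classes of varieties. Kraft and Procesi identify the minimal degenerations \cite{KP}. Hypertoric varieties, which include the quiver varieties with all vertex dimensions equal to $1$, have been classified combinatorially by Arbo and Proudfoot \cite{AP} and Nagaoka \cite{Nag}. Lewis and Shlykov have listed the quiver varieties of dimension four \cite{LS}. Bellamy, Craw and Schedler describe all projective crepant resolutions of a {\em fixed} quiver variety \cite{BC,BCS}, but this does not decide which resolutions are isomorphic as abstract varieties.

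In affine type, the quiver varieties are moduli spaces of $\Z/e\Z$-equivariant framed sheaves on the plane, and there is another source of isomorphisms. Call a real root $\al$ a {\bf wall} of $(\la,\nu)$ if both $\nu+\al$ and $\nu-\al$ lie in $P(\la)$. A {\bf Scopes move} replaces $\nu$ by $s_i\nu$, where the simple root $\al_i$ is not a wall. The name comes from the Morita equivalences of Scopes \cite{Sco}. Webster shows that these moves are the ones for which the Chuang--Rouquier equivalence \cite{CR} comes from an equivalence of abelian categories, and describes their equivalence classes by the chambers of the arrangement of walls \cite{Web}.

Call an affine pair {\bf deep} if $\la$ has level at least $2$ and $\nu+2\delta\in P(\la)$. The second condition says that the dimension vector of $(\la,\mu)$ is at least $2$ at every vertex.

\begin{itheorem}\label{th:B}
Let $(\la,\nu)$ and $(\la',\nu')$ be deep pairs for $\widehat{\mathfrak{sl}}_e$ and $\widehat{\mathfrak{sl}}_{e'}$, with dominant weights $\mu$ and $\mu'$.
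\begin{enumerate}
\item The varieties $\fM(\la,\nu)$ and $\fM(\la',\nu')$ are isomorphic if and only if $e=e'$ and the pairs are related by a diagram automorphism and a sequence of Scopes moves.
\item The singularities of $\fM_0(\la,\mu)$ and $\fM_0(\la',\mu')$ are isomorphic if and only if $e=e'$ and $(\la,\mu)$, $(\la',\mu')$ are related by a diagram automorphism.
\end{enumerate}
None of these varieties or singularities is isomorphic to one of finite type.
\end{itheorem}

We do not classify the affine pairs that are not deep. Some hypothesis is needed, as we show in Section \ref{sec:shallow}.

The proof has two parts. First, we show that the usual torus acting on a quiver variety can be recovered from the variety alone. Second, we recover the pair from the weights of line bundles at the torus fixed points. These weights are the data that appear in Goresky--MacPherson duality \cite{BLPPW}. In finite type, the fixed points are $0$--$1$ matrices with given row and column sums, a description used systematically by Rim\'anyi and Shou \cite{RS}, and our argument uses the interchanges of Ryser \cite{Rys}.

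\section{Background}

\subsection{Quiver varieties}\label{sec:quiver}
We work over $\C$. Let $Q$ be the root lattice, $W$ the Weyl group, and $\varpi_i$ the fundamental weights. In affine type, we normalize the $\varpi_i$ so that diagram automorphisms permute them. Write $\la=\sum w_i\varpi_i$ and $\nu=\la-\sum v_i\al_i$, and put $\ell=\sum w_i$.

Fix graded vector spaces $V=\bigoplus V_i$ and $D=\bigoplus D_i$ with $\dim V_i=v_i$ and $\dim D_i=w_i$. Consider maps $X,Y\colon V\to V$ of degrees $1$ and $-1$, and maps $I\colon D\to V$ and $J\colon V\to D$ of degree $0$, satisfying $[X,Y]+IJ=0$. We let $\fM_\theta(\la,\nu)$ be the GIT quotient of this space by $\prod GL(V_i)$ with stability parameter $\theta$. The variety $\fM(\la,\nu)$ is the quotient for which stability means that $I(D)$ generates $V$. It carries tautological bundles $V_i$, and $\bigotimes\det V_i$ is ample.

We use the following facts.
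\begin{enumerate}
\item[(Q1)] The variety $\fM(\la,\nu)$ is nonempty exactly when $\nu\in P(\la)$, and it is then smooth, connected and symplectic \cite{Nak98,CB01}. Its cohomology is generated by the Chern classes of the $V_i$ \cite{MN}.
\item[(Q2)] For generic $\theta$ and $w\in W$, there are isomorphisms
\[\fM_\theta(\la,\nu)\cong\fM_{w\theta}(\la,w\nu),\qquad \fM_\theta(\la,\nu)\cong\fM_{-\theta}(\la,\nu).\]
The first is given by reflection functors \cite{Maf02}, and is compatible with the torus actions defined below. The second is given by transposing all maps.
\item[(Q3)] Let $\mu\in P(\la)$ be dominant, with $\ell\geq2$ in affine type. Then $\fM_0(\la,\mu)$ is normal and its generic point is a simple representation \cite{Nak98,CB01,CB03}. For generic $\theta$, the map $\fM_\theta(\la,\mu)\to\fM_0(\la,\mu)$ is a projective crepant resolution, and every projective crepant resolution is of this form \cite{BCS}.
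\end{enumerate}
By (Q2) and (Q3), the projective crepant resolutions of $\fM_0(\la,\mu)$ are, up to isomorphism, the varieties $\fM(\la,\nu)$ with $\nu\in W\mu$. Each of them has $\fM_0(\la,\mu)$ as its affinization.

Scaling $X,Y,I,J$ simultaneously gives an action of $\C^*$ that contracts $\fM_0$ to its vertex and gives the symplectic form $\omega$ weight $2$. The fiber over the vertex is Lagrangian \cite{Nak98}. Since symplectic resolutions are semismall \cite{Kal}, only finitely many fibers have half the dimension of $\fM$, and the contracting action shows that there is only one. Thus any isomorphism between the smooth varieties induces an isomorphism of cones that preserves the vertex.

\subsection{Scopes moves}
The following is a special case of Nakajima's description of Hecke correspondences \cite[\S4]{Nak98}. We include the short proof.

\begin{lemma}\label{lem:scopes}
If $\al_i$ is not a wall of $(\la,\nu)$, then $\fM(\la,\nu)\cong\fM(\la,s_i\nu)$.
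\end{lemma}
\begin{proof}
We may assume that $(\nu,\al_i)\geq0$. Since root strings are unbroken and symmetric, $\nu+k\al_i\notin P(\la)$ for all $k>0$. A point of either variety gives a complex
\[V_i\xrightarrow{\ \sigma\ }U=V_{i-1}\oplus V_{i+1}\oplus D_i\xrightarrow{\ \tau\ }V_i,\]
and $\tau$ is onto by stability. Dividing $V$ by $\ker\sigma$ gives a stable representation, so $\sigma$ has rank at least $v_i$ by (Q1). For the weight $\nu$, this says that $\sigma$ is injective. For the weight $s_i\nu$, we have $\dim\ker\tau=v_i$, so it says that $\operatorname{im}\sigma=\ker\tau$.

Replace $V_i$ by $\operatorname{coker}\sigma$ in the first case and by $\operatorname{im}\sigma$ in the second, keeping the endomorphism $\sigma\tau$ of $U$. This preserves the relations and stability, and defines mutually inverse morphisms.
\end{proof}

\begin{lemma}\label{lem:if}
The ``if'' directions of Theorems \ref{th:A} and \ref{th:B} hold. In finite type, $\fM(\la,\nu)$ is the product of the varieties attached to the factors of $(\la,\nu)$.
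\end{lemma}
\begin{proof}
Suppose that a piece occupies positions $p<\dots<q$. Then $\mu_p<\la_p$ and $\mu_q>\la_q$, while $\mu_{p-1}\geq\la_{p-1}$ and $\mu_{q+1}\leq\la_{q+1}$ when these entries exist. So the values of $\mu$ in this piece occur in no other piece, and the factors are well defined.

If $\nu_i$ belongs to an earlier piece than $\nu_j$, then increasing $\nu_i$ and decreasing $\nu_j$ by $1$ violates the dominance inequality at a cut. The corresponding root is therefore not a wall. By Scopes moves we can put the pieces in order, without changing the order inside any piece. Then $v_i=0$ at every cut, and the variety is the asserted product.

Translation does not change the quiver data, and duality is a diagram automorphism. Reversal is the composite of the two isomorphisms in (Q2), with $w=w_0$. Together with Lemma \ref{lem:scopes}, this proves the claims about smooth varieties. Passing to affinizations proves the rest.
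\end{proof}

We call a pair {\bf basic} if it is irreducible of finite type or deep of affine type. All the smooth varieties in our theorems are products of varieties attached to basic pairs.

\subsection{Fixed points}\label{sec:fixed}
Fix a basic pair, and write $\la=\varpi_{s_1}+\dots+\varpi_{s_\ell}$ with $s_a\in\Z$. In finite type, we translate so that $\la_n=0$, and take $\varpi_s=(1^s,0^{n-s})$ with $0<s<n$.

Let $T$ be the torus that acts on the $a$th basis vector of $D$ with weight $u_a+s_at$ and rescales $X$ and $Y$ inversely with weight $t$. We divide by the scalars on $D$, which act trivially. In finite type we put $t=0$, and read $e=0$ in all formulas. The rational character space $\ft^*$ is spanned by $t$ and the differences $u_a-u_b$, and $T$ preserves $\omega$.

The $T$-fixed points are isolated. They are the $\ell$-tuples of partitions with $v_i$ boxes of residue $i$, where the corner box of the $a$th partition has content $s_a$ \cite{Nak99,Nak01}. The corresponding representation is the sum of the quotients of $\C[X,Y]$ by the $\ell$ monomial ideals, with $J=0$. We choose signs so that a box of content $c$ in the $a$th partition has weight $u_a+ct$.

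We encode the $a$th partition by its set of beads $B^a\subset\Z$. The empty partition has beads at all positions $\leq s_a$, and adding a box of content $c$ moves a bead from $c$ to $c+1$. Write $\al_c=\ep_c-\ep_{c+1}$, so that $\ep_{c+e}=\ep_c-\delta$ in affine type. Moving a bead from $x$ to $y$ subtracts $\ep_x-\ep_y$ from the weight.

The $a$th partition has a weight $\xi_a\in P(\varpi_{s_a})$, and the tuples that arise in this way form the set
\[\cW(\la,\nu)=\Big\{(\xi_1,\dots,\xi_\ell)\ \Big|\ \xi_a\in P(\varpi_{s_a}),\ \sum\xi_a=\nu\Big\}.\]
In finite type, $\cW(\la,\nu)$ is the set of $n\times\ell$ matrices of $0$'s and $1$'s with row sums $\nu_i$ and column sums $s_a$.

In affine type, define the {\bf defect} of $\xi\in\varpi_s+Q$ by $d(\xi)=\frac12(|\varpi_s|^2-|\xi|^2)$. Then $\xi\in P(\varpi_s)$ if and only if $d(\xi)\geq0$, and $d(\xi-\delta)=d(\xi)+1$ \cite[\S12.6]{Kac}. This has two consequences for a tuple with $\xi_a\in\varpi_{s_a}+Q$, sum $\nu$ and total defect $N=\sum d(\xi_a)$.
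\begin{enumerate}
\item[(D1)] Adding to the $\xi_a$ multiples of $\delta$ with sum zero, we obtain exactly one element of $\cW(\la,\nu)$ for each vector of defects in $\{(d_a)\in\Z_{\geq0}^\ell\mid\sum d_a=N\}$.
\item[(D2)] For a real root $\al$ and $a\neq b$, replacing $\xi_a,\xi_b$ by $\xi_a-\al,\xi_b+\al$ changes $N$ by $(\xi_a-\xi_b,\al)-2$.
\end{enumerate}

By (Q1), every class in $H^2(\fM;\Q)$ has an equivariant lift, which is unique up to adding an element of $\ft^*$. Restricting these lifts to a fixed point $p$ gives an element $\sP(p)\in H_2(\fM;\Q)\otimes\ft^*$, well defined up to a constant independent of $p$. The differences $\sP(p)-\sP(p')$ depend only on the variety with its $T$-action. We embed $H_2(\fM;\Q)$ in $Q_\Q$ by sending a class $C$ to $\sum\deg(V_i|_C)\al_i$. Then
\begin{equation}\label{eq:P}
\sP(p)=\sum_{a=1}^\ell\ \sum_{\square\text{ in the $a$th partition}}\al_{c(\square)}\otimes(u_a+c(\square)t).
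\end{equation}
Modulo $t$, this is $-\sum\xi_a\otimes u_a$ plus a constant.

\section{Recovering the quiver data}

\subsection{Switches}
We continue to work with a basic pair. Let $\Phi\subset\ft^*$ be the set of all weights of tangent spaces at fixed points. The tangent space is a subquotient of the space of maps $(X,Y,I,J)$, so each element of $\Phi$ has the form $u_a-u_b+ket$ with $k\in\Z$. These weights are nonzero, and $\Phi=-\Phi$.

\begin{definition}
Two fixed points are related by a {\bf switch} if one is obtained from the other by moving a bead from $x$ to $y$ in $B^a$ and a bead from $y'$ to $x'$ in $B^b$, where $a\neq b$ and $x-x'=y-y'\in e\Z$. Its {\bf class} is $\gamma=\ep_x-\ep_y$ and its {\bf weight} is $\rho=u_a-u_b+(x-x')t$. We let $\Psi$ be the set of classes of switches.
\end{definition}

By \eqref{eq:P}, a switch changes $\sP$ by $\gamma\otimes\rho$. Every element of $\Psi$ is a real root or a nonzero multiple of $\delta$, and $\Psi=-\Psi$. We call a homology class {\bf effective} if it is a sum of classes of compact curves. A negative root is never effective, since $\bigotimes\det V_i$ is ample.

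\begin{lemma}\label{lem:switch}
Let $\rho=u_a-u_b+ket$ with $a\neq b$, and let $Z$ be a component of the fixed locus of the subtorus $(\ker\rho)^\circ$.
\begin{enumerate}
\item Define $\sP_Z$ for the $T$-variety $Z$ as above. The points $\sP_Z(p)$, for $p\in Z^T$, are the distinct vertices of a polytope. Its edges are exactly the switches of weight $\pm\rho$ that start in $Z$.
\item The weight of every switch lies in $\Phi$, and every positive root in $\Psi$ is effective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Decompose $V$ and $D$ into weight spaces for $(\ker\rho)^\circ$. This identifies the fixed locus with a disjoint union of products of quiver varieties for linear quivers \cite{Nak01}. One factor has the two framing vectors $a$ and $b$, and the other factors are points. Each such product is connected by (Q1).

Match position $x$ in $B^a$ with position $x'=x-ke$ in $B^b$. The fixed points in $Z$ are then those with given $B^c$ for $c\neq a,b$ and a given total number of beads at each matched pair of positions. Let $F$ be the finite set of $x$ at which this number is $1$. The points of $Z^T$ correspond to the subsets $B^a\cap F\subset F$ of a fixed size.

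Applying (Q1) and \eqref{eq:P} to $Z$, we see that $\sP_Z$ sends such a subset to its indicator vector tensored with $-\rho$, up to a constant. These vectors are the vertices of a hypersimplex. Two vertices span an edge exactly when the subsets differ by exchanging one element for another, and this is a switch.

(2) If $Z$ contains a switch, then $\dim Z>0$. So some element of $\Phi$ is a multiple of $\rho$, and it can only be $\pm\rho$.

The class of a switch in $Z$ is, up to sign, a sum of classes $\ep_x-\ep_y$ with $x<y$ consecutive in $F$. Each of these is itself the class of a switch in $Z$, so it suffices to treat this case. Starting from either end of such a switch, put the beads at $y$ and $y'$ in both $B^a$ and $B^b$, and let $\tilde V$ be the resulting representation.

The moves $x\to y$ and $x'\to y'$ add rim hooks to the two partitions. These hooks have the same shape and residues, because $B^a$ and $B^b$ agree at the intermediate positions. They therefore span two copies of one graded $\C[X,Y]$-module $H$ inside $\tilde V$. The quotients
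\[\tilde V/\{(z_0h,z_1h)\mid h\in H\},\qquad [z_0:z_1]\in\mathbb{P}^1,\]
are stable, and form a curve joining the two fixed points. The degree of $V_i$ on this curve is $\dim H_i$, so its class is $\ep_x-\ep_y$.
\end{proof}

Next we show that a basic pair has enough switches.

\begin{lemma}\label{lem:finite}
For an irreducible pair of finite type, $\Psi$ is the set of all roots of $\mathfrak{sl}_n$ and $\Phi=\{u_a-u_b\mid a\neq b\}$. Each matrix entry takes both of the values $0$ and $1$ on $\cW(\la,\nu)$.
\end{lemma}
\begin{proof}
Take a matrix in $\cW(\la,\nu)$. Draw an arrow from row $i$ to column $a$ if the entry in position $(i,a)$ is $0$, and the opposite arrow if it is $1$. We claim that this digraph is strongly connected.

Suppose that no arrow leaves the union of a set $R$ of rows and a set $C$ of columns. Then
\[\sum_{i\in R}\nu_i=\sum_{a\notin C}|R|+\sum_{a\in C}s_a\geq\sum_a\min(s_a,|R|)=\la_1+\dots+\la_{|R|}.\]
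By irreducibility, $R$ is empty or contains all rows. Since $0<s_a<n$, the set $C$ is empty in the first case and contains all columns in the second. This proves the claim.

Every arrow thus lies on a directed cycle. Reversing the cycle changes the corresponding entry and preserves all row and column sums.

Given rows $i\neq j$ with $\nu_i\geq\nu_j$, reverse a directed path from $i$ to $j$. The new matrix has the same column sums and has row sums $\nu+\ep_i-\ep_j$. So at least two of its columns have a $1$ in row $i$ and a $0$ in row $j$. Moving this $1$ to row $j$ in either column gives an element of $\cW(\la,\nu)$, and these two elements are related by a switch of class $\pm(\ep_i-\ep_j)$. The same argument with rows and columns exchanged gives a switch in any two columns.
\end{proof}

\begin{lemma}\label{lem:affine}
For a deep pair, the following hold.
\begin{enumerate}
\item The set $\Psi$ contains $\delta$ and $2\delta$. The set $\Phi$ contains $et$ and $2et$, and for all $a\neq b$ it contains $u_a-u_b+ket$ for three consecutive values of $k$.
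\item The set $\Psi$ contains every wall, and every real root is congruent to a wall modulo $\Z\delta$.
\item Some element of $\cW(\la,\nu)$ has total defect at least $2$. For each $a$, the differences between the values of $\xi_a$ on $\cW(\la,\nu)$ span $Q_\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a tuple of partitions of weight $\nu+2\delta$, and let $x$ and $x'$ be the last beads of $B^a$ and $B^b$ at positions divisible by $e$. Advance these two beads by $(2e,0)$, by $(e,e)$, or by $(0,2e)$. The three resulting fixed points have weight $\nu$, and any two are related by a switch. The classes are $\pm\delta$ and $\pm2\delta$, and the weights are $u_a-u_b+(x-x'+je)t$ for $j=-1,0,1$.

At the first of these points, the $a$th partition has hooks of lengths $e$ and $2e$. A hook of length $h$ divisible by $e$ contributes the tangent weights $\pm ht$, by the formula for the tangent space to the Hilbert scheme \cite[Ch.~5]{Nak99}.

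(2) Let $\al$ be a wall, with its sign chosen so that $(\nu,\al)\geq0$. Choose $(\xi_a)\in\cW(\la,\nu+\al)$ with $\sum(\xi_a,\al)^2$ minimal. If $(\xi_a-\xi_b,\al)\geq2$ for some $a,b$, then (D1) and (D2) give a tuple for which this sum is smaller. So the integers $(\xi_a,\al)$ differ from each other by at most $1$. Their sum is at least $2$ and $\ell\geq2$, so two of them are positive.

Write $\al=\ep_x-\ep_y$. A partition whose weight pairs positively with $\al$ has a bead at $x+ke$ and a gap at $y+ke$ for some $k$. Moving this bead in one or the other of our two partitions gives two fixed points of weight $\nu$ that are related by a switch. Thus $\al\in\Psi$.

Any real root is congruent modulo $\Z\delta$ to a root $\al$ with $0\leq(\nu,\al)<\ell$. Since $\nu+\delta\in P(\la)$ and $(\nu+\delta,\delta-\al)>0$, we have $\nu+\al\in P(\la)$. Since $(\nu+\al,\al)\geq2$, we also have $\nu-\al\in P(\la)$.

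(3) The fixed points constructed in (1) have total defect at least $2$, and they show that $\delta$ is in the span. Start from one of them, and take a real root $\al$ and $b\neq a$. For one of the two signs of $\al$, the operation in (D2) lowers the total defect by at most $2$. By (D1), the span contains $\al$ modulo $\delta$.
\end{proof}

In particular, $H_2(\fM;\Q)=Q_\Q$ for every basic pair. The two lemmas also give the following property, which we need shortly:
\begin{enumerate}
\item[$(*)$] The set $\Phi$ spans $\ft^*$, and a linear map that has every element of $\Phi$ as an eigenvector is a scalar.
\end{enumerate}
Indeed, three pairwise independent eigenvectors in one plane have the same eigenvalue. In finite type, apply this to $u_a-u_b$, $u_b-u_c$ and $u_a-u_c$. In affine type, apply it to $et$ and two weights $u_a-u_b+ket$.

\subsection{The torus is intrinsic}
Let $\fM=\fM_1\times\dots\times\fM_r$ be a product of varieties attached to basic pairs, with tori $T_j$ and symplectic forms $\omega_j$. Put $\omega=\sum\omega_j$ and $T=\prod T_j$. Let $\bT_j$ be the product of $T_j$ with the contracting $\C^*$ of the $j$th factor, and put $\bT=\prod\bT_j$. By $(*)$, this torus acts with finite kernel. We grade functions and forms using the diagonal contracting action, whose vector field we denote by $E$.

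\begin{lemma}\label{lem:quadratic}
The space $A$ of $T$-invariant regular functions of degree $2$ on $\fM$ has dimension at most $\dim T$.
\end{lemma}
\begin{proof}
The functions on $\fM_j$ are those on the corresponding cone. They are generated by traces of cycles in the quiver and matrix coefficients of paths from $D$ to $D$ \cite{LBP}. None has degree $1$, so we may assume that $r=1$.

The $T$-invariant generators of degree $2$ are one trace for each edge of the Dynkin diagram and the $\ell$ diagonal entries of $JI$. The trace of $[X,Y]+IJ$ at each vertex is a linear relation among them. These relations are independent, because the diagram is connected and $\ell>0$. This leaves at most $\ell-1$ dimensions in finite type and at most $\ell$ in affine type.
\end{proof}

\begin{proposition}\label{prop:maximal}
If a torus $S$ acts faithfully on $\fM$ and contains the image of $\bT$, then it equals this image.
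\end{proposition}
\begin{proof}
Let $\Omega$ be the space of closed $T$-invariant regular $2$-forms of degree $2$. It is a rational representation of $S$. If a vector field $h$ in $\operatorname{Lie}S$ preserves $\eta\in\Omega$, then Cartan's formula gives
\begin{equation}\label{eq:cartan}
2\iota_h\eta=d\big(\eta(h,E)\big),\qquad \eta(h,E)\in A.
\end{equation}

{\bf The values of $\eta$ at the fixed points}: By \eqref{eq:cartan}, the map $h\mapsto\omega(h,E)$ from $\operatorname{Lie}T$ to $A$ is injective. By Lemma \ref{lem:quadratic}, it is bijective. Hence each $\eta\in\Omega$ determines an endomorphism $\psi$ of $\operatorname{Lie}T$ with $\iota_h\eta=\iota_{\psi(h)}\omega$ for all $h\in\operatorname{Lie}T$.

Write $\eta=\omega(\phi(-),-)$, where $\phi$ is an endomorphism of the tangent bundle. Then $\phi$ takes the vector field $h$ to the vector field $\psi(h)$. Linearizing at a fixed point $p$, we find that $\rho(h)\phi_p=\rho(\psi(h))$ on the tangent weight space of weight $\rho$. Since $\rho\neq0$, this says that $\phi_p$ is a scalar on that space, and that $\rho$ is an eigenvector of $\psi^*$ with this eigenvalue.

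By $(*)$, the eigenvalue is a constant $c_j$ on the weights coming from the $j$th factor. Thus $\eta$ agrees with $\sum c_j\omega_j$ at every $T$-fixed point.

{\bf The bound on $S$}: Let $\Omega_0\subset\Omega$ be the subspace of forms vanishing at all $T$-fixed points. We have shown that $\dim\Omega/\Omega_0=r$. The connected group $S$ fixes each of these finitely many points, so it preserves $\Omega_0$. Let $S_0$ be the identity component of the kernel of its action on $\Omega/\Omega_0$. Then $\dim S\leq\dim S_0+r$.

By complete reducibility, there is an $S_0$-invariant form $\tilde\omega\in\omega+\Omega_0$. It is nondegenerate at the fixed points, and therefore on a dense open set. By \eqref{eq:cartan}, the map $h\mapsto\tilde\omega(h,E)$ embeds $\operatorname{Lie}S_0$ in $A$. So $\dim S\leq\dim T+r=\dim\bT$.
\end{proof}

To use this, we need to replace an arbitrary isomorphism by an equivariant one. The argument is the usual conjugacy of maximal tori in the automorphism group of a singularity; compare \cite{HM}.

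\begin{lemma}\label{lem:formal}
Let $R=\bigoplus_{k\geq0}R_k$ and $R'=\bigoplus_{k\geq0}R'_k$ be finitely generated graded algebras, with actions of tori $K$ and $K'$ that contain the grading actions. Suppose that each torus has a one-parameter subgroup for which all weights are nonnegative and only the constants have weight $0$. Let $\fm$ and $\fm'$ be the ideals spanned by the vectors of positive weight.

If the $\fm$-adic and $\fm'$-adic completions are isomorphic, compatibly with the grading actions, then there is a graded isomorphism $R\cong R'$ under which $K$ and $K'$ act through a common torus.
\end{lemma}
\begin{proof}
Identify both completions with $\hat R$, and let $G$ be its group of automorphisms commuting with the grading action. This group is an inverse limit of linear algebraic groups, and the kernel of its action on $\fm/\fm^2$ is pro-unipotent. Any torus in $G$ is therefore contained in a maximal torus, and maximal tori are conjugate. After changing our identification by an element of $G$, we may assume that the images of $K$ and $K'$ lie in one torus $S$.

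The algebra $R$ is the sum of the weight spaces in $\hat R$ of the given one-parameter subgroup of $K$. These spaces are finite-dimensional and $S$-stable. So $R$ is the algebra of $S$-finite vectors in $\hat R$. The same is true of $R'$.
\end{proof}

\begin{proposition}\label{prop:factors}
Suppose that $\fM_1\times\dots\times\fM_r\cong\fM'_1\times\dots\times\fM'_{r'}$, where all factors are attached to basic pairs. Then $r=r'$, and after reordering there are isomorphisms $\fM_j\cong\fM'_j$ that identify the image of $T_j$ with the image of $T'_j$.
\end{proposition}
\begin{proof}
Choose an ample line bundle $L$ on the first product and transport it to the second. Linearize it for $\bT$ on the first and for $\bT'$ on the second. The isomorphism preserves the vertex of the affinization, so Lemma \ref{lem:formal} applies to the two rings $\bigoplus_k\Gamma(L^k)$. Here we multiply the contracting action by a large power of the grading action to make the weights positive. Taking $\operatorname{Proj}$ and applying Proposition \ref{prop:maximal}, we obtain an isomorphism that identifies the images of $\bT$ and $\bT'$.

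Let $\Sigma$ be the set of tangent weights of $\bT$ at its fixed points. It is the union of sets $\Sigma_j$ spanning the rational character spaces of the $\bT_j$. We claim that $\Sigma_j$ is indecomposable: its span is not a sum $U_1\oplus U_2$ of nonzero subspaces with $\Sigma_j\subset U_1\cup U_2$.

Let $\hbar_j$ be the character by which the tangent weights are paired under $\omega_j$, so that $\chi\in\Sigma_j$ implies $\hbar_j-\chi\in\Sigma_j$. Suppose that there is such a decomposition. If $\hbar_j\in U_1$, then for $\chi\in\Sigma_j\cap U_2$ the weight $\hbar_j-\chi$ lies in neither subspace. The same applies with $U_1$ and $U_2$ exchanged. Hence both components of $\hbar_j$ are nonzero, and every element of $\Sigma_j$ equals one of these two components.

However, the curve constructed in Lemma \ref{lem:switch} is $\bT_j$-stable and is not fixed pointwise. The tangent spaces at its two fixed points therefore contain weights that are negative multiples of each other. This is a contradiction, and the claim follows.

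A set of nonzero vectors has a unique decomposition into indecomposable sets with independent spans. So $r=r'$, and after reordering the isomorphism identifies $\operatorname{Lie}\bT_j$ with $\operatorname{Lie}\bT'_j$. The sum of the tangent weights at a fixed point is $\frac12\sum_j(\dim\fM_j)\hbar_j$. Thus $\operatorname{Lie}T_j=\operatorname{Lie}\bT_j\cap\ker\hbar_j$ is identified with $\operatorname{Lie}T'_j$. Finally, each component of the fixed locus of $\prod_{i\neq j}T_i$ is a copy of $\fM_j$.
\end{proof}

\subsection{The smooth varieties}
By Lemma \ref{lem:if} and Proposition \ref{prop:factors}, it suffices to consider an isomorphism $g\colon\fM(\la,\nu)\to\fM(\la',\nu')$ between the varieties of two basic pairs that identifies the images of $T$ and $T'$. It induces a bijection of fixed points and linear isomorphisms
\[g_Q\colon Q_\Q\to Q'_\Q,\qquad g_T\colon\ft^*\to(\ft')^*.\]
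The map $g_Q\otimes g_T$ preserves the differences of the values of $\sP$, the map $g_Q$ preserves effective classes, and $g_T(\Phi)=\Phi'$.

In finite type, proportional elements of $\Phi$ are equal or opposite. In affine type, this fails on the line $\Q t$ and on no other line. So the two pairs are both finite or both affine, and $g_T(\Q t)=\Q t'$.

By Lemma \ref{lem:switch}(1), $g$ takes switches to switches, and so $g_Q(\Psi)=\Psi'$. Modulo $t$, the map $g_T$ is an isomorphism of root systems of type A. Hence $\ell=\ell'$, and after renumbering the framing vectors it is given by
\[u_a-u_b\mapsto\sigma(u'_a-u'_b),\qquad\sigma=\pm1.\]
When $\ell=2$, we choose the numbering so that $\sigma=1$. Now \eqref{eq:P} shows that for any two fixed points $p,q$ and all $a$,
\begin{equation}\label{eq:match}
\xi'_a(g(p))-\xi'_a(g(q))=\sigma\,g_Q\big(\xi_a(p)-\xi_a(q)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:A}(1)]
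By Lemma \ref{lem:finite}, $g_Q$ is an isomorphism of root systems, so $n=n'$. It preserves the positive roots, since these are the effective ones. Thus $g_Q$ is $1$ or $-w_0$. Applying duality to $(\la,\nu)$ if necessary, we may assume that $g_Q=1$.

By \eqref{eq:match}, each entry of the matrix of $g(p)$ is $\sigma$ times the corresponding entry of the matrix of $p$, plus a constant. On both sides, every entry takes exactly the values $0$ and $1$.

If $\sigma=1$, the matrices are therefore equal, and so are the pairs. If $\sigma=-1$, the matrices are complementary. In this case $s'_a=n-s_a$ and $\nu'_i=\ell-\nu_i$, so $(\la',\nu')$ is a translation of $(-w_0\la,-\nu)$. This pair is obtained from $(\la,\nu)$ by duality and reversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}(1)]
Comparing the dimensions of $H_2$ gives $e=e'$. The line $\Q\delta$ is the only line containing two elements of $\Psi$ that are neither equal nor opposite, and $\delta$ is the shortest effective element of $\Psi$ on it. So $g_Q(\delta)=\delta$.

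By Lemma \ref{lem:affine}(2), $g_Q$ then permutes the real roots. Thus $g_Q=w\tau$, with $w\in W$ and $\tau$ a diagram automorphism \cite[Cor.~5.10]{Kac}. Replacing $(\la,\nu)$ by its image under $\tau$, we may assume that $g_Q=w$.

{\bf The weights agree}: By \eqref{eq:match}, there are constants $c_a$ such that $\xi_a\mapsto\xi'_a=\sigma w\xi_a+c_a$ is a bijection $\cW(\la,\nu)\to\cW(\la',\nu')$. It preserves the relation of being congruent modulo $\delta$ in every coordinate.

By (D1), the defects identify each congruence class with a simplex $\{(d_a)\in\Z_{\geq0}^\ell\mid\sum d_a=N\}$. On a class, the bijection has the form $d'_a=\sigma d_a+k_a$. Each coordinate takes all values from $0$ to $N$, so $N'=N$, and
\[d'_a=d_a\quad\text{if }\sigma=1,\qquad d'_a=N-d_a\quad\text{if }\sigma=-1.\]
In the second case, summing over $a$ gives $(\ell-2)N=0$. Some class has $N\geq2$, so $\ell=2$, and we arranged that $\sigma=1$ in this case. Hence $\sigma=1$, and $d(\xi'_a)=d(\xi_a)$ on all of $\cW(\la,\nu)$.

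Expanding $|w\xi_a+c_a|^2$, we see that $(c_a,w\xi_a)$ is constant on $\cW(\la,\nu)$. By Lemma \ref{lem:affine}(3), $c_a$ is orthogonal to $Q$, so it is a multiple of $\delta$. Distinct fundamental weights are distinct modulo $Q+\Q\delta$, so $\varpi_{s'_a}=\varpi_{s_a}$. The equality of defects now gives $c_a=0$. Summing over $a$, we obtain $\la'=\la$ and $\nu'=w\nu$.

{\bf The element $w$ is a product of Scopes moves}: Every positive wall of $(\la,\nu)$ is effective, by Lemmas \ref{lem:affine}(2) and \ref{lem:switch}(2). Its image under $w=g_Q$ is also effective, and hence positive. So no positive root made negative by $w$ is a wall.

We finish with the gallery argument used for Scopes chambers in \cite[Lem.~2.1]{Web}. Let $w=s_{i_m}\cdots s_{i_1}$ be a reduced expression. The positive roots made negative by $w$ are the roots $s_{i_1}\cdots s_{i_{j-1}}\al_{i_j}$. Since $P(\la)$ is $W$-invariant, it follows that $\al_{i_j}$ is not a wall of $(\la,s_{i_{j-1}}\cdots s_{i_1}\nu)$. Each letter of the expression is therefore a Scopes move.
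\end{proof}

\subsection{The singularities}
\begin{proof}[Proof of Theorems \ref{th:A}(2) and \ref{th:B}(2)]
Suppose that the singularities of $\fM_0(\la,\mu)$ and $\fM_0(\la',\mu')$ are isomorphic. Apply Lemma \ref{lem:formal} to the two coordinate rings, placed in degree $k=0$, with their contracting actions. We obtain an isomorphism of the cones as algebraic varieties.

Then $\fM(\la',\mu')$ is a projective crepant resolution of $\fM_0(\la,\mu)$. By Section \ref{sec:quiver}, it is isomorphic to $\fM(\la,\nu)$ for some $\nu\in W\mu$. Now apply part (1) of the relevant theorem. Reversal and Scopes moves do not change the dominant weight of a pair, so part (2) follows.

The same argument reduces the last sentence of Theorem \ref{th:B} to the smooth case. There it follows from Proposition \ref{prop:factors}, since we saw that $\Phi$ distinguishes finite from affine basic pairs.
\end{proof}

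\section{Examples}

\subsection{Nilpotent orbits}\label{sec:orbits}
Let $\eta\leq\zeta$ be partitions of $N$. The intersection $\mathcal S_{\zeta,\eta}$ of the orbit closure $\overline{\mathcal O}_\zeta$ with the Slodowy slice at a nilpotent of type $\eta$ is $\fM_0(\eta^t,\zeta^t)$ \cite{Maf05}. Erasing a common first row from $\eta$ and $\zeta$ is a translation. Erasing a common first column discards a piece of length $1$. Duality replaces the two diagrams by their complements in a rectangle. Thus Theorem \ref{th:A} gives the converse to the rule of Kraft and Procesi.

\begin{corollary}
Every isomorphism between the singularities of two slices $\mathcal S_{\zeta,\eta}$ and $\mathcal S_{\zeta',\eta'}$ implies that the pairs of diagrams are related by cutting into factors, adding or erasing common first rows and columns, and taking complements of factors in rectangles.
\end{corollary}

Complements are really needed. The irreducible pair $\la=(3,1,0)$, $\mu=(2,1,1)$ is dual, up to translation, to the pair $\la'=(3,2,0)$, $\mu'=(2,2,1)$. This gives an isomorphism of fourfolds
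\[\mathcal S_{(3,1),(2,1,1)}\cong\mathcal S_{(3,2),(2,2,1)}\]
between slices in $\mathfrak{sl}_4$ and $\mathfrak{sl}_5$, although neither pair of diagrams has a common first row or column.

The theorem also counts resolutions. Suppose that $(\la,\mu)$ is irreducible, is not a translation of its dual, and that $\mu$ has $n$ distinct entries. Then the projective crepant resolutions of $\fM_0(\la,\mu)$ fall into exactly $n!/2$ isomorphism classes of varieties, one for each ordering of $\mu$ up to reversal.

\subsection{Ariki--Koike algebras}
An affine pair $(\la,\nu)$ labels a block of an Ariki--Koike algebra of level $\ell$ and quantum characteristic $e$. A Scopes move gives a Morita equivalence between blocks, and the Scopes classes in an orbit $W\mu$ correspond to the orbits of the stabilizer $W_\mu$ on the chambers of the arrangement of walls \cite[Lem.~3.1 and Th.~A]{Web}. Theorem \ref{th:B} shows that the same classes govern the geometry.

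\begin{corollary}
Let $(\la,\mu)$ be deep with $\mu$ dominant, and let $\Gamma$ be its stabilizer in the group of diagram automorphisms. The projective crepant resolutions of $\fM_0(\la,\mu)$, up to isomorphism of algebraic varieties, are in bijection with the $\Gamma$-orbits on the set of Scopes classes in $W\mu$.
\end{corollary}

Chuang and Tan have given a combinatorial classification of these Scopes classes \cite{CT}, and Lin and Qin a product formula for their number \cite{LQ}. When $\Gamma$ is trivial, that product is therefore the number of non-isomorphic varieties that occur as projective crepant resolutions of $\fM_0(\la,\mu)$.

\subsection{Small dimension vectors}\label{sec:shallow}
Take $e=2$, $\la=\varpi_0+\varpi_1$ and $\mu=\la-\delta$. This pair has level $2$, but $\mu+2\delta\notin P(\la)$. Adding a vertex of dimension $1$ for the framing, as in \cite{CB01}, gives a triangle with one doubled edge and dimension $1$ at each vertex. The affine quotient does not depend on which vertex we regard as the framing.

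Choosing an endpoint of the doubled edge gives the quiver $A_2$ with $(w_1,w_2)=(2,1)$ and $(v_1,v_2)=(1,1)$. So $\fM_0(\la,\mu)$ is the fourfold $\mathcal S_{(3,1),(2,1,1)}$ of Section \ref{sec:orbits}. In particular, the hypothesis $\nu+2\delta\in P(\la)$ in Theorem \ref{th:B} cannot be weakened to $\nu+\delta\in P(\la)$.

\end{document}
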